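\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\title[Beyond the first eigenvalue]{The spectrum of the conformal Laplacian beyond the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$ be a closed connected manifold of dimension $n\ge 4$. We prove that the volume and the eigenvalues $\lambda_2,\dots,\lambda_k$ of the conformal Laplacian can be prescribed arbitrarily on $M$, together with any sufficiently negative value of $\lambda_1$. In particular, whatever its topology, $M$ has a conformal class with exactly one nonpositive eigenvalue. We show moreover that its second Yamabe invariant is bounded below by a positive constant depending only on $n$. In contrast, for $c>1/2$ the number of negative eigenvalues of $-\Delta+cR$ on a spin manifold grows at least linearly with the $\hat A$-genus.
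\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected manifold of dimension $n\ge3$. The conformal Laplacian of a metric $g$ and its quadratic form are
\[
L_g=-\Delta_g+c_nR_g,\qquad Q_g(u)=\int_M\big(|\nabla u|^2+c_nR_gu^2\big)\,dv_g,\qquad c_n=\frac{n-2}{4(n-1)}.
\]
We write $\lambda_1(g)<\lambda_2(g)\le\cdots$ for the eigenvalues of $L_g$, and set $N=\frac{2n}{n-2}$. If $\tilde g=w^{N-2}g$, then $Q_{\tilde g}(v)=Q_g(wv)$. Hence the number $\nu([g])$ of negative eigenvalues and the dimension of $\ker L_g$ depend only on the conformal class.

The first eigenvalue is strongly constrained by topology. It can be made positive exactly when $M$ has a metric of positive scalar curvature \cite{KW}. The obstructions to this range from the $\hat A$-genus \cite{Li} and minimal hypersurfaces \cite{SY} to the recent theorem that rationally essential manifolds carry no such metric \cite{OA}.

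The higher eigenvalues have been studied through the functionals
\[
F_k(g)=\lambda_k(g)\Vol(M,g)^{2/n}
\]
in a fixed conformal class. Ammann and Humbert \cite{AH} minimized $F_2$ when $\lambda_1\ge0$, and El Sayed \cite{ES1} did so when $\nu([g])=1$. When $\nu([g])\ge2$ and the kernel is trivial, Gursky and P\'erez-Ayala \cite{GP} proved that $F_2$ has a generalized maximizer, which yields a nodal solution of the Yamabe equation or a harmonic map to a sphere. Humbert, Petrides and Premoselli \cite{HPP} extended the theory to all $k$. In each case the signs of the eigenvalues decide which variational problem makes sense.

It is therefore basic to know which signs, and which values, occur on a given manifold. One can always make $\nu([g])$ large (see \cite{CGJP}). The harder question is how small it can be made, that is, whether the obstructions to $\lambda_1>0$ have counterparts for $\lambda_2,\lambda_3,\dots$. There is reason to expect that they do. B\"ar and Dahl \cite{BD} showed that the $\hat A$-genus bounds from below the number of eigenvalues in any cluster at the bottom of the spectrum that is close to zero relative to the next eigenvalue. Our main result says that in dimensions four and higher there is no such obstruction once $\lambda_1$ is allowed to be very negative.

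\begin{theorem}\label{Main}
Let $M^n$ be a closed connected manifold with $n\ge4$. Let $V>0$, and let $a_2\le\dots\le a_k$ be real numbers. For every sufficiently negative $a_1$, there is a smooth metric $g$ on $M$ with
\[
\Vol(M,g)=V,\qquad \lambda_j(g)=a_j\quad(1\le j\le k).
\]
If $M$ has a metric of positive scalar curvature and the volume is left free, then every $a_1<a_2$ occurs.
\end{theorem}

This is the analogue for $L_g$ of the theorems of Colin de Verdi\`ere \cite{CdV} and Lohkamp \cite{Lo} for the Laplacian, and of Dahl \cite{Da} for the Dirac operator. The new difficulty is to push eigenvalues \emph{upward} on a manifold whose topology forces negative scalar curvature.

\begin{corollary}\label{Inertia}
Let $M^n$ be closed and connected, $n\ge4$. For all integers $\nu\ge1$ and $z\ge0$, there is a conformal class on $M$ with $\nu([g])=\nu$ and $\dim\ker L_g=z$. In particular, $M$ has a metric with $\lambda_2(g)>0$.
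\end{corollary}

If $\nu([g])=0$, then $z\le1$, and the question is that of positive or vanishing scalar curvature. Thus Corollary \ref{Inertia} settles all the sign patterns not already governed by \cite{KW}.

The positivity of $\lambda_2$ can be made uniform. The second Yamabe invariants of a conformal class and of a manifold are
\[
\mu_2(M,[g])=\inf_{\tilde g\in[g]}F_2(\tilde g),\qquad \sigma_2(M)=\sup_{[g]}\mu_2(M,[g]).
\]
El Sayed \cite{ES2} proved a surgery formula for $\sigma_2$, assuming that it is positive, and deduced lower bounds for certain simply connected manifolds. Let $\cS=\frac{n(n-2)}4|S^n|^{2/n}$ be the sharp Sobolev constant.

\begin{theorem}\label{Yamabe}
Let $M^n$ be closed and connected.
\begin{enumerate}[(i)]
\item If $n\ge4$, then $M$ has a conformal class with $\nu([g])=1$ and $\mu_2\ge b_n$, where $b_n>0$ depends only on $n$. In particular $\sigma_2(M)\ge b_n$.
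\item If $n\ge3$ and $s<\cS$, then for some $p$ the manifold $M\,\#\,p(S^1\times S^{n-1})$ has a conformal class with $\nu([g])=1$ and $\mu_2\ge s$.
\end{enumerate}
\end{theorem}

The constant in (ii) is optimal, because $\mu_2\le\cS$ whenever $\lambda_1\le0<\lambda_2$ \cite[Theorem 1.2]{HPP}.

These statements depend on the value of $c_n$. For larger coupling constants, topology does force many negative eigenvalues. Let $\cD$ denote the Dirac operator, and let $r=2^{[n/2]}$ be the rank of the spinor bundle.

\begin{theorem}\label{Rigid}
Let $(M^n,g)$ be a closed connected spin manifold with no nonzero parallel spinor, and let $c>1/2$. If $-\Delta_g+cR_g$ has exactly $k$ negative eigenvalues, then
\[
\dim\ker\cD\le\frac{2c(4c-1)}{2c-1}\,r\,k .
\]
\end{theorem}

\begin{corollary}\label{Ratio}
Let $M^n$ be closed, connected and spin. If $k\ge2$ and $|\hat A(M)|>6r(k-1)$, then every metric on $M$ satisfies $\lambda_k(g)<-\frac{3n-2}{n-2}\,\lambda_1(g)$.
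\end{corollary}

So the restriction on $a_1$ in Theorem \ref{Main} cannot be weakened to $a_1<\min(0,a_2)$. The closest earlier results are the comparison principle of Gallot and Meyer \cite{GM}, whose constant depends on the rank of the bundle, and the lower bound in \cite{BD}. In Theorem \ref{Rigid} the threshold $1/2$ is independent of the rank, and $R_g$ may change sign.

\medskip\noindent{\bf Remarks.}
\begin{enumerate}
\item On surfaces one looks for canonical metrics by first maximizing an eigenvalue in each conformal class and then varying the class. For the problem of \cite{GP} the second step has no solution when $n\ge4$. By Theorem \ref{Main}, the supremum of $F_2$ over the metrics with $\nu([g])\ge2$ is $0$ on every manifold.
\item The case $\nu=2$, $z=0$, in which \cite{GP} produces a nodal solution, occurs on every closed connected manifold of dimension at least four.
\item Three questions are left open. We do not know whether every closed three-manifold has a metric with $\lambda_2>0$; in that dimension we prove only Theorem \ref{Yamabe}(ii). We do not treat couplings $c_n<c\le1/2$. Finally, we do not determine the best $b_n$ or the exact threshold for $a_1$.
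\end{enumerate}

\medskip

The proofs of Theorems \ref{Main} and \ref{Yamabe} rest on the following observation. A thin conformal handle joining two points $x$ and $y$ changes $Q_g(u)$ by $-2\kappa\,u(x)u(y)$, where $\kappa>0$ is a capacity. There are no diagonal terms. Many handles therefore turn $L_g$ into a nonlocal operator $L_g-K$, where $K$ is any positive kernel. If $\phi_1,\phi_2,\dots$ are the eigenfunctions of $L_g$, then
\[
K=C\,\phi_1\otimes\phi_1-\sum_{j=2}^mt_j\,\phi_j\otimes\phi_j
\]
is positive for large $C$, whatever the $t_j$ are. It lowers $\lambda_1$ and raises $\lambda_j$ by $t_j$. When $n\ge4$ the handles can then be cancelled by surgery, with almost no effect on the spectrum.

That many handles produce a nonlocal limit is known for the ordinary Laplacian, from work of Boutet de Monvel and Khruslov \cite{BK}. The scaling is the one familiar from perforated domains \cite{CM}. There the interaction is $\kappa(u(x)-u(y))^2$. The stability of the spectrum of $L_g$ under surgery is due to B\"ar and Dahl \cite{BD}, following Gromov and Lawson \cite{GL} and Schoen and Yau \cite{SY}. The stability of Sobolev constants goes back to Ammann, Dahl and Humbert \cite{ADH}. We need both in families, so we include a direct proof for circles.

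The paper is organized as follows. Section \ref{Prelim} fixes a notion of convergence for conformal Laplacians on varying manifolds. Handles are attached in Section \ref{Handles} and cancelled in Section \ref{Surgery}. In Section \ref{Limit} we prove Theorems \ref{Main} and \ref{Yamabe}. Section \ref{Spinors} contains the proof of Theorem \ref{Rigid}, and Section \ref{Example} gives an example.

\section{Preliminaries}\label{Prelim}

In this section and the next, $M$ is closed but need not be connected. For a compact domain $X$, let $Q_{g,X}$ be the integral defining $Q_g$, taken over $X$. If $\tilde g=w^{N-2}g$ and $\mathbf n$ is the outer unit normal for $g$, integration by parts gives
\begin{equation}\label{Bdry}
Q_{\tilde g,X}(v)=Q_{g,X}(wv)-\int_{\partial X}(wv)^2\,\partial_{\mathbf n}\log w .
\end{equation}

We use two forms of the sharp Sobolev inequality \cite{Au}. First, $\cS\|v\|_N^2\le Q_g(v)$ if $v$ has compact support in a region conformal to an open subset of $\R^n$. Second, on a closed manifold, for each $s<\cS$ there is a $C$ such that
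\begin{equation}\label{Aubin}
s\|v\|_N^2\le Q_g(v)+C\|v\|_2^2 .
\end{equation}

A \emph{kernel} is a smooth symmetric function $K$ on $M\times M$. We also write $K$ for the associated integral operator, and put
\[
Q_{g,K}(u)=Q_g(u)-\iint K(x,y)u(x)u(y)\,dv_g(x)\,dv_g(y).
\]
The operator $L_g-K$ has discrete spectrum and smooth eigenfunctions.

Consider closed manifolds $(M_i,g_i)$ containing open sets $\Omega_i$ that are identified with open subsets of $M$. Assume that
\[
\sup_{\Omega_i}|g_i-g|_g\to0,\qquad \Vol(M\setminus\Omega_i,g)+\Vol(M_i\setminus\Omega_i,g_i)\to0 .
\]
For a function $u$ on $M$, let $J_iu$ equal $u$ on $\Omega_i$ and $0$ on the rest of $M_i$. We write $v_i\to u$ if $\|v_i-J_iu\|_2\to0$. The next definition is a version of compact Mosco convergence; compare \cite{KS}.

\begin{definition}
Let $Q=Q_{g,K}$ and $Q_i=Q_{g_i}$. We say that $g_i$ \emph{converges to $Q$ with constant $s>0$} if the following hold.
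\begin{enumerate}[(C1)]
\item There is a $C$ such that $s\|v\|_N^2\le Q_i(v)+C\|v\|_2^2$ for all large $i$ and all $v$.
\item If $Q_i(v_i)$ and $\|v_i\|_2$ are bounded along a subsequence, then along a further subsequence $v_i\to u\in W^{1,2}(M)$ and $Q(u)\le\liminf Q_i(v_i)$.
\item For each smooth $u$ there are uniformly bounded $v_i\to u$ with $Q_i(v_i)\to Q(u)$.
\end{enumerate}
\end{definition}

If the first eigenvalue of $Q$ is simple, with eigenfunction $\phi_1$, set
\[
\mu^*(Q)=\inf\Big\{Q(u):\ \|u\|_N=1,\ \int u\phi_1=0\Big\}.
\]
Every two-dimensional space of functions meets $\phi_1^\perp$. The min-max principle and H\"older's inequality therefore give
\begin{equation}\label{Mu}
\mu_2(M,[g])\ge\mu^*(Q_g)\qquad\text{whenever }\mu^*(Q_g)>0 .
\end{equation}

\begin{lemma}\label{Conv}
Suppose that $g_i$ converges to $Q$ with constant $s$.
\begin{enumerate}[(i)]
\item For each $j$, $\lambda_j(g_i)\to\lambda_j(Q)$. Orthonormal eigenfunctions for the first $k$ eigenvalues subconverge to orthonormal eigenfunctions of $Q$.
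\item If $\lambda_1(Q)$ is simple and $\mu^*(Q)\ge s$, then $\liminf\mu^*(Q_i)\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C3) and a diagonal argument, every $u\in W^{1,2}(M)$ has a \emph{recovery sequence} $u_i$, meaning that $\|u_i-J_iu\|_N\to0$ and $Q_i(u_i)\to Q(u)$. Suppose that $v_i\to v$ with $Q_i(v_i)$ bounded. Applying (C2) to $u_i+tv_i$ for small $t$ of both signs, we find
\begin{equation}\label{Polar}
Q_i(u_i,v_i)\to Q(u,v).
\end{equation}

(i) Use recovery sequences of the first $j$ eigenfunctions of $Q$ as test functions. By \eqref{Polar}, $\limsup\lambda_j(g_i)\le\lambda_j(Q)$. By (C1) the eigenvalues are bounded below. By (C2), orthonormal eigenfunctions subconverge to orthonormal functions, which are eigenfunctions of $Q$ by \eqref{Polar}. This gives the reverse inequality.

(ii) Let $v_i$ be orthogonal to the first eigenfunction of $Q_i$, with $\|v_i\|_N=1$ and $Q_i(v_i)$ bounded above. Pass to a subsequence with $v_i\to v$, also almost everywhere. By (i), $v\perp\phi_1$. Let $u_i$ be a recovery sequence for $v$, and put $w_i=v_i-u_i$. Then $\|w_i\|_2\to0$, so \eqref{Polar} and (C1) give
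\[
Q_i(v_i)=Q(v)+Q_i(w_i)+o(1)\ge s\big(\|v\|_N^2+\|w_i\|_N^2\big)+o(1).
\]
By the Brezis--Lieb lemma \cite{BL}, $\|v\|_N^N+\|w_i\|_N^N\to1$. Since $N>2$, it follows that $Q_i(v_i)\ge s+o(1)$.
\end{proof}

Below, $B$ ranges over a closed ball in a Euclidean space. Let $g_{i,B}$ be metrics depending continuously on $B$ in the smooth topology, with $M_i$ and $\Omega_i$ independent of $B$. We say that they converge \emph{uniformly} to $Q_B$ if $g_{i,B_i}$ converges to $Q_B$ whenever $B_i\to B$.

\section{Attaching Handles}\label{Handles}

\begin{proposition}\label{HandleProp}
Let $n\ge3$, and let $K>0$ be a kernel on $(M^n,g)$. For a sequence of integers $p\to\infty$ there are Riemannian manifolds $(M_p,g_p)$, obtained from $M$ by attaching $p$ handles $[0,1]\times S^{n-1}$, that converge to $Q_{g,K}$ with every constant $s<\cS$. The orientation type of each handle can be chosen freely. For a smooth family $K_B$ of positive kernels, the convergence can be made uniform.
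\end{proposition}

\begin{proof}
Constants below depend on $g$ and on positive upper and lower bounds for $K$, but not on $p$. Let $V=\Vol(M,g)$.

\smallskip\noindent\emph{Step 1: the construction.}
Choose pairs of points $(x_j,y_j)$, $1\le j\le p$, such that
\begin{equation}\label{Equi}
\frac1p\sum_j\delta_{(x_j,y_j)}\rightharpoonup V^{-2}\,dv_g\otimes dv_g,
\end{equation}
and such that the $2p$ points are $4\rho$-separated, where $\rho=c\,p^{-1/n}$ and $c>0$ is small and fixed.

To find them, divide $M$ into finitely many small cells with boundaries of measure zero. Give each ordered pair of cells a number of pairs proportional to the product of their volumes, up to rounding. A cell $P$ must then hold about $2p|P|/V$ points. For large $p$ it contains at least $c(n)|P|\rho^{-n}$ points that are $4\rho$-separated from each other and from $\partial P$, which is enough if $c$ is small. Now refine the cells slowly as $p\to\infty$.

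Define $\kappa_j$ and $r_j$ by
\[
\kappa_j=\frac{V^2}{2p}K(x_j,y_j)=(n-2)|S^{n-1}|\,r_j^{\,n-2}.
\]
Then $r_j$ is comparable to $p^{-1/(n-2)}$. With $\sigma=(\rho\,p^{-1/(n-2)})^{1/2}$ we have $r_j/\sigma\to0$ and $\sigma/\rho\to0$.

Around each of the $2p$ points use normal coordinates $z$. Cutting off on $\sigma\le|z|\le2\sigma$, replace $g$ by a metric $g^\flat$ that is Euclidean on $|z|\le\sigma$. Then $|g^\flat-g|\le C\sigma^2$, and the scalar curvature $R^\flat$ is uniformly bounded. Let $\Omega_p$ be the complement of the balls $|z|\le2\sigma$. These balls have total volume at most $Cp\sigma^n\to0$.

Let $X$ be the complement of the balls $|z|<r_j$ around $x_j$ and $y_j$. Form $M_p$ by identifying the two boundary spheres with index $j$ through any orthogonal map, and call the resulting sphere $S_j$. Near $S_j$ the two coordinate systems are related by this map composed with the inversion in $|z|=r_j$.

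Fix a smooth function $W>0$ on $(0,\infty)$ with $W(t)=1$ for $t\ge2$ and $W(1/t)=t^{n-2}W(t)$. Let $w=W(|z|/r_j)$ near the boundary spheres and $w=1$ elsewhere on $X$. The metric $W(|z|/r_j)^{N-2}|dz|^2$ is invariant under the inversion, so $g_p=w^{N-2}g^\flat$ is a smooth metric on $M_p$.

For $v\in W^{1,2}(M_p)$, put $u=wv$ on $X$. Since $(\log W)'(1)=-\frac{n-2}2$, formula \eqref{Bdry}, applied on both sides of each $S_j$, gives
\begin{equation}\label{Form}
Q_{g_p}(v)=\int_X\big(|\nabla u|^2+c_nR^\flat u^2\big)-\sum_j\frac{n-2}{r_j}\int_{S_j}u^2 .
\end{equation}
The integrals on the right refer to $g^\flat$.

\smallskip\noindent\emph{Step 2: the energy of one handle.}
Let $I_j$ be the Dirichlet integral of $u$ over the two annuli $r_j<|z|<\sigma$, and put
\[
E_j=I_j-\frac{n-2}{r_j}\int_{S_j}u^2 .
\]
Let $\alpha_j$ and $\beta_j$ be the means of $u$ over the spheres $|z|=\sigma$ around $x_j$ and $y_j$, and let $\gamma_j$ be its mean over $S_j$.

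Expand $u$ in spherical harmonics on each annulus. The radial part on the first annulus has energy at least $\kappa_j(\alpha_j-\gamma_j)^2$, and similarly on the second. The remaining part has energy at least $\frac{n-1-o(1)}{r_j}\int_{S_j}(u-\gamma_j)^2$ on each annulus, because $\sigma/r_j\to\infty$. For large $p$ this gives
\[
I_j\ge\kappa_j\big[(\alpha_j-\gamma_j)^2+(\beta_j-\gamma_j)^2\big]+\frac{2(n-2)}{r_j}\int_{S_j}(u-\gamma_j)^2 .
\]
On the other hand,
\[
\frac{n-2}{r_j}\int_{S_j}u^2=\kappa_j\gamma_j^2+\frac{n-2}{r_j}\int_{S_j}(u-\gamma_j)^2 .
\]
Now $(\alpha-\gamma)^2+(\beta-\gamma)^2-\gamma^2=(\gamma-\alpha-\beta)^2-2\alpha\beta$. Also $\frac34(\alpha-\gamma)^2+\frac34(\beta-\gamma)^2-\gamma^2\ge-C(\alpha^2+\beta^2)$. Therefore
\begin{equation}\label{OneHandle}
E_j\ge-2\kappa_j\alpha_j\beta_j,\qquad E_j\ge\tfrac14I_j-C\kappa_j(\alpha_j^2+\beta_j^2).
\end{equation}

\smallskip\noindent\emph{Step 3: coercivity and} (C2).
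Extend $u$ into each removed ball by subtracting its mean over $r_j<|z|<2r_j$, reflecting, cutting off, and adding the mean back. The extension $\hat u\in W^{1,2}(M)$ satisfies
\[
\|\nabla\hat u\|_2\le C\|\nabla u\|_{L^2(X)},\qquad\|\hat u\|_2\le C\|u\|_{L^2(X)}.
\]
Let $\bar\alpha_j$ and $\bar\beta_j$ be the means of $\hat u$ over the balls $|z|<\rho$ around $x_j$ and $y_j$. The Sobolev--Poincar\'e and trace inequalities give $|\alpha_j-\bar\alpha_j|^2\le C\sigma^{2-n}\int_{|z|<\rho}|\nabla\hat u|^2$. These balls are disjoint, and $\kappa_j\le C\rho^n$. Hence
\begin{equation}\label{Means}
\sum_j\kappa_j(\alpha_j-\bar\alpha_j)^2\le o(1)\|\nabla\hat u\|_2^2,\qquad\sum_j\kappa_j\bar\alpha_j^2\le C\|\hat u\|_2^2,
\end{equation}
and the same holds for $\beta_j$. By \eqref{Form} and the second inequality in \eqref{OneHandle}, for large $p$,
\begin{equation}\label{Coercive}
Q_{g_p}(v)\ge\frac18\int_X|\nabla u|^2-C\int_Xu^2 .
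\end{equation}

Suppose that $Q_{g_p}(v_p)$ and $\|v_p\|_2$ are bounded. Then $\hat u_p$ is bounded in $W^{1,2}(M)$ and in $L^N(M)$. A subsequence converges to some $u$, weakly in $W^{1,2}$ and strongly in $L^2$. The $L^N$ bound shows that no $L^2$ mass remains outside $\Omega_p$, so $v_p\to u$. It also shows that $\int_XR^\flat u_p^2\to\int_MR_gu^2$. Next,
\[
2\sum_j\kappa_j\alpha_j\beta_j\to\iint K(x,y)u(x)u(y).
\]
Indeed, by \eqref{Means} we may replace $\alpha_j,\beta_j$ by $\bar\alpha_j,\bar\beta_j$. The resulting quadratic forms are uniformly bounded on $L^2(M)$, and they converge on continuous functions by \eqref{Equi}. Finally, $\int_M|\nabla u|^2\le\liminf\int_{\Omega_p}|\nabla u_p|^2$. The first inequality in \eqref{OneHandle} now yields (C2).

\smallskip\noindent\emph{Step 4:} (C3).
Let $u$ be smooth. Let $h_j$ be the radial harmonic function on $r_j<|z|<\sigma$ with boundary values $1$ at $r_j$ and $0$ at $\sigma$. Define $u_p$ on the two annuli around $x_j$ and $y_j$ by
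\[
u(x_j)+u(y_j)h_j\qquad\text{and}\qquad u(y_j)+u(x_j)h_j,
\]
respectively. These agree on $S_j$. Set $u_p=u$ on $\Omega_p$, and interpolate on $\sigma\le|z|\le2\sigma$ with bounded gradient. Then
\[
E_j=(1+o(1))\kappa_j\big(u(x_j)^2+u(y_j)^2\big)-\kappa_j\big(u(x_j)+u(y_j)\big)^2 .
\]
By \eqref{Form} and \eqref{Equi}, the functions $v_p=u_p/w$ satisfy (C3).

\smallskip\noindent\emph{Step 5:} (C1).
Fix $s<s'<\cS$ and a large $T$. Choose functions with $\eta_0^2+\eta_1^2=1$, such that $\eta_1=1$ on $|z|\le2r_j$, $\eta_1=0$ outside the balls $|z|<Tr_j$, and $|\nabla\eta_0|+|\nabla\eta_1|\le C/(|z|\log T)$. Apply Hardy's inequality to $\hat u-\bar\alpha_j$ and $\hat u-\bar\beta_j$ on the balls of radius $\rho$. With \eqref{Means} and \eqref{Coercive}, this gives
\begin{align*}
Q_{g_p}(\eta_0v)+Q_{g_p}(\eta_1v)-Q_{g_p}(v)
&=\int\big(|\nabla\eta_0|^2+|\nabla\eta_1|^2\big)v^2\\
&\le\frac{C}{\log^2T}\big(\|\nabla\hat u\|_2^2+T^{n-2}\|\hat u\|_2^2\big)\\
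&\le\frac{C}{\log^2T}\,Q_{g_p}(v)+C_T\|v\|_2^2 .
\end{align*}
The function $\eta_1v$ is supported in disjoint regions conformal to Euclidean annuli, so $\cS\|\eta_1v\|_N^2\le Q_{g_p}(\eta_1v)$. On the support of $\eta_0v$ we have $g_p=g^\flat$, so \eqref{Aubin} applies to it with constant $s'$ and a uniform $C$. Since $\|v\|_N^2\le\|\eta_0v\|_N^2+\|\eta_1v\|_N^2$, we obtain (C1) by taking $T$ large.

\smallskip
For a family $K_B$, use the same points and the same $\sigma$ for all $B$. Only the radii $r_j$ vary, and we identify the manifolds by stretching the handles along their axes. All the estimates above are uniform in $B$.
\end{proof}

\section{Cancelling Handles}\label{Surgery}

\begin{proposition}\label{SurgeryProp}
For $n\ge4$ there is a constant $s_n>0$ with the following property. Let $M'$ be obtained from a closed Riemannian manifold $(M^n,g)$ by surgery on finitely many disjoint framed circles. Then there are metrics $g_\delta$ on $M'$ that converge to $Q_g$ with constant $s_n$ as $\delta\to0$. For a smooth family of metrics $g_B$, the convergence can be made uniform.
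\end{proposition}

\begin{proof}
The construction is local, so we describe it for one circle, of length $\ell$. Constants written $C_n$ depend only on $n$. Put $\sigma=\sqrt\delta$.

\smallskip\noindent\emph{Step 1: the construction.}
Take Fermi coordinates $(t,z)\in(\R/\ell\mathbb Z)\times\R^{n-1}$ using an orthonormal framing, and let $\varrho=|z|$. Then $g=dt^2+|dz|^2+O(\varrho)$. Cutting off on $\sigma\le\varrho\le2\sigma$, we get a metric $g^\flat$ equal to $dt^2+|dz|^2$ for $\varrho\le\sigma$ and to $g$ for $\varrho\ge2\sigma$. On $\varrho\le2\sigma$ it satisfies
\[
|g^\flat-g|\le C\sigma,\qquad|R^\flat|\le C/\sigma .
\]
Let $X=\{\varrho\ge\delta\}$ and $\Omega_\delta=\{\varrho>2\sigma\}$, both including the part of $M$ outside the tube.

Fix a smooth nonincreasing function $\chi$, equal to $1$ for $\tau\le0$ and to $0$ for $\tau\ge1$. Define $f$ by $f(0)=1$ and $f'=\chi f$. Then $f''\le f$. With $\tau=\log(\delta/\varrho)$, the flat metric on $\delta\le\varrho\le\sigma$ is
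\begin{equation}\label{Model}
(\delta/f)^2\,\hat g,\qquad\hat g=d\tau^2+\delta^{-2}f(\tau)^2dt^2+g_{S^{n-2}} .
\end{equation}

Continue this formula to $0\le\tau\le2$. For $\tau\ge1$ the $(\tau,t)$-surface is a flat cylinder, with circumference of order $\ell/\delta$. Close it at $\tau=2$ with a rescaled copy of a fixed smooth disc of nonnegative curvature that is cylindrical near its boundary. Keep the conformal factor $\delta/f$ constant there. We have glued a cap $Y\cong D^2\times S^{n-2}$ to $X$, and this defines $g_\delta$ on $M'$. The cap has $g_\delta$-volume $O(\delta^{n-2})$.

For small $\delta$, the curvature, injectivity radius and boundary collar of $(Y,\hat g)$ are controlled in terms of $n$ alone. Its scalar curvature is at least $(n-2)(n-3)-2\ge0$ on $0\le\tau\le1$, and at least $2$ on the rest of $Y$. The $L^2$ norm of a function over $0\le\tau\le1$ is controlled by its gradient and its $L^2$ norm over $1\le\tau\le2$. Thus $Q_{\hat g,Y}$ controls the $W^{1,2}$ norm, and the Sobolev and trace inequalities give
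\begin{equation}\label{Cap}
\|\hat v\|_{L^N(Y)}^2+\|\hat v\|_{L^2(\partial Y)}^2\le C_n\,Q_{\hat g,Y}(\hat v).
\end{equation}

For $v\in W^{1,2}(M')$, let $u=v|_X$, and let $\hat v=(\delta/f)^{(n-2)/2}v$ on $Y$. Put
\[
P=Q_{\hat g,Y}(\hat v),\qquad b^2=\int_{\partial Y}\hat v^2=\frac1\delta\int_{\varrho=\delta}u^2 .
\]
By \eqref{Bdry},
\begin{equation}\label{Form2}
Q_{g_\delta}(v)=Q_{g^\flat,X}(u)+P-\frac{n-2}2\,b^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the lower bound.}
The circle has codimension at least three, so Hardy's inequality along the normal rays gives
\begin{equation}\label{Hardy}
\int_{\delta\le\varrho\le2\sigma}\frac{u^2}{\varrho^2}\le C_n\int_X|\nabla u|^2+C\int_Xu^2 .
\end{equation}
No boundary condition is needed at $\varrho=\delta$, since the boundary term has the favorable sign. It follows that $\int_{\delta\le\varrho\le2\sigma}|R^\flat|u^2\le C\sigma\|u\|^2_{W^{1,2}(X)}$.

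Let $I$ be the Dirichlet integral of $u$ over $\delta\le\varrho\le\sigma$, and put
\[
e^2=\Big(\frac\delta\sigma\Big)^{n-3}\frac1\sigma\int_{\varrho=\sigma}u^2 .
\]
By \eqref{Hardy} and the trace inequality on $\sigma\le\varrho\le2\sigma$, we have $e^2\le o(1)\|u\|^2_{W^{1,2}(X)}$. On each ray,
\[
\int_\delta^\sigma(\partial_\varrho u)^2\varrho^{n-2}\,d\varrho\ge(n-3)\delta^{n-3}\big(u(\delta)-u(\sigma)\big)^2 .
\]
Integrating over the rays, we obtain $I\ge(n-3)(b-e)^2$.

Since $n\ge4$, we have $\frac{n-2}2\le n-3$. Hence $\frac{n-2}2b^2\le(1+\eta)I+C_\eta e^2$ for every $\eta>0$. Use this for the fraction $1-2\eta$ of $\frac{n-2}2b^2$, and use \eqref{Cap} for the rest. For a small $\eta$ depending only on $n$, we get
\[
I+P-\frac{n-2}2b^2\ge\eta(I+P)-C_ne^2 .
\]
Substituting in \eqref{Form2} gives
\begin{equation}\label{Lower}
Q_{g_\delta}(v)\ge\int_{\varrho\ge\sigma}|\nabla u|^2+\eta(I+P)+c_n\int_{\Omega_\delta}R_gu^2-o(1)\|u\|^2_{W^{1,2}(X)} .
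\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Extend $u$ to $M$ by reflecting it across $\varrho=\delta$ and cutting it off before $\varrho=\delta/2$. By \eqref{Hardy}, the Dirichlet integral of the extension is at most $C_n\int_X|\nabla u|^2+C\int_Xu^2$. Then \eqref{Aubin}, \eqref{Cap} and \eqref{Lower} give (C1), with a constant $s_n$ depending only on $n$.

For a sequence as in (C2), the extensions are bounded in $W^{1,2}(M)$ by \eqref{Lower}. By (C1), no $L^2$ mass remains outside $\Omega_\delta$. So (C2) follows from Rellich's theorem and \eqref{Lower}.

For (C3), multiply a smooth $u$ by a cutoff that vanishes for $\varrho\le2\sigma$ and equals $1$ for $\varrho\ge4\sigma$. This changes the energy by $O(\sigma^{n-3})$.

For a family $g_B$, all choices can be made smoothly in $B$, with uniform constants. Take $\Omega_\delta$ to be the complement of a tube of radius $C\sigma$ that is independent of $B$. The surgered manifolds form a smooth bundle over the ball of parameters, so they can be identified by diffeomorphisms that fix $\Omega_\delta$.
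\end{proof}

\section{Taking the Limit}\label{Limit}

We first check that the handles of Section \ref{Handles} can be cancelled. Let $M$ be connected, and let $M_0$ be the disjoint union of $M$ and finitely many spheres, possibly none. Apply Proposition \ref{HandleProp} to $M_0$.

For large $p$, any two components are joined by a handle. Choose handles that join the components in the pattern of a tree. Attaching these gives the connected sum of $M$ with spheres, which is $M$. Join the two feet of each remaining handle by an arc in this manifold, taking the arcs disjoint. Close each arc to a circle running once through its handle. Choose the orientation type of the handle so that this circle has trivial normal bundle. Then
\[
M_p\cong M\,\#\,q(S^1\times S^{n-1}),
\]
where $q$ is the number of remaining handles. Each circle meets the belt sphere of its own handle once, transversally, and misses those of the other remaining handles. By the handle cancellation theorem \cite[Theorem 5.4]{Mi}, surgery on these circles, with any framings, gives back $M$.

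The next theorem turns convergence into exact equality of eigenvalues. The fixed point argument is that of Colin de Verdi\`ere \cite{CdV}.

\begin{theorem}\label{Realize}
Let $n\ge4$, let $g$ be a metric on $M_0$, and let $K>0$ be a kernel on $M_0$. For every $k$ there is a metric $\tilde g$ on $M$ with $\Vol(M,\tilde g)=\Vol(M_0,g)$ and
\[
\lambda_j(\tilde g)=\lambda_j(L_g-K)\qquad(1\le j\le k).
\]
\end{theorem}

\begin{proof}
After increasing $k$, we may assume that $\lambda_k(L_g-K)<\lambda_{k+1}(L_g-K)$. Let $\phi_1,\dots,\phi_k$ be orthonormal eigenfunctions for the first $k$ eigenvalues, and let $\Lambda$ be the diagonal matrix of these eigenvalues. For a symmetric $k\times k$ matrix $B$, put
\[
K_B=K-\sum_{a,b}B_{ab}\,\phi_a\otimes\phi_b .
\]
Choose $\varepsilon>0$ so small that the following holds whenever $|B|\le\varepsilon$. The kernel $K_B$ is positive, and the eigenvalues of $\Lambda+B$ lie strictly below the rest of the spectrum of $L_g-K_B$.

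Let $V=\Vol(M_0,g)$. Suppose that $(M',g')$ shares an open set $\Omega$ with $M_0$, and that $\lambda_k(g')<\lambda_{k+1}(g')$. Let $\psi_a$ be the orthogonal projection of $\phi_a\mathbf 1_\Omega$ onto the span of the first $k$ eigenfunctions of $L_{g'}$. If the Gram matrix $G$ of the $\psi_a$ is invertible, define
\[
\cA(g')=\Big(\frac{\Vol(M',g')}{V}\Big)^{2/n}\,G^{-1/2}\big(Q_{g'}(\psi_a,\psi_b)\big)_{a,b}\,G^{-1/2}.
\]
This symmetric matrix depends continuously on $g'$. Its eigenvalues are the first $k$ eigenvalues of the multiple of $g'$ with volume $V$.

Let $g_{p,B}$ be the metrics of Proposition \ref{HandleProp} for the family $K_B$, and take $\Omega=\Omega_p$. By Lemma \ref{Conv}(i), $\cA(g_{p,B})$ is defined for large $p$ and tends to $\Lambda+B$, uniformly in $|B|\le\varepsilon$. Fix $p$ so that the error is less than $\varepsilon/2$.

Now cancel the handles by Proposition \ref{SurgeryProp}. This gives metrics $g_{p,B,\delta}$ on $M$, for which we take $\Omega=\Omega_p\cap\Omega_\delta$. By Lemma \ref{Conv}(i) again, $\cA(g_{p,B,\delta})\to\cA(g_{p,B})$ uniformly in $B$. For small $\delta$, therefore,
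\[
B\longmapsto B+\Lambda-\cA(g_{p,B,\delta})
\]
is a continuous map of the ball $|B|\le\varepsilon$ to itself. At a fixed point we have $\cA(g_{p,B,\delta})=\Lambda$. Let $\tilde g$ be the multiple of this metric with volume $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take any metric $g$ of volume $V$ on $M_0=M$, with orthonormal eigenfunctions $\phi_j$ and $\phi_1>0$. Choose $m\ge k$ with $\lambda_{m+1}(g)>a_k$, and put $a_j=a_k$ for $k<j\le m$. The kernel
\[
K=\sum_{j=1}^m\big(\lambda_j(g)-a_j\big)\,\phi_j\otimes\phi_j
\]
is positive for all sufficiently negative $a_1$. The first $k$ eigenvalues of $L_g-K$ are then $a_1,\dots,a_k$, and Theorem \ref{Realize} applies.

Now suppose that $M$ has a metric of positive scalar curvature, and let $a_1<a_2$. We use a standard construction of symmetric matrices with a given spectrum; compare \cite{So}. Let $P_j$ be the orthogonal projection of $\R^k$ onto $\{x_j=x_{j+1}=\dots=x_k\}$. These projections are nested and have nonnegative entries, and all entries of $P_1$ are positive. Hence
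\[
A=a_k\,\mathrm{Id}-\sum_{j<k}(a_{j+1}-a_j)P_j
\]
has eigenvalues $a_1,\dots,a_k$, negative entries off the diagonal, and diagonal entries at most $a_k$.

Let $M_0$ be the union of $M$ and $k-1$ spheres, each with a metric of positive scalar curvature. Scale the $b$-th component so that its first eigenvalue $\ell_b$ exceeds $a_k$. Let $\varphi_b$ be its positive normalized first eigenfunction, extended by zero. Then
\[
K=\sum_{b,b'}(\ell_b\delta_{bb'}-A_{bb'})\,\varphi_b\otimes\varphi_{b'}
\]
is positive on $M_0\times M_0$. The operator $L_g-K$ acts as $A$ on the span of the $\varphi_b$, and is larger than $a_k$ on the orthogonal complement. Apply Theorem \ref{Realize}.
\end{proof}

Corollary \ref{Inertia} follows by prescribing $\nu$ negative eigenvalues, $z$ zero eigenvalues and one positive eigenvalue.

\begin{proof}[Proof of Theorem \ref{Yamabe}]
Fix a metric $g$ on $M$, with eigenfunctions $\phi_j$ as above, and let $0<s<s'<\cS$. Let $C_0>0$ be the constant in \eqref{Aubin} for $s'$, and choose $T>0$ with $s(1+C_0/T)\le s'$. Put
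\[
K=C_1\,\phi_1\otimes\phi_1-\sum_{j\ge2}\big(T-\lambda_j(g)\big)_+\,\phi_j\otimes\phi_j .
\]
The sum is finite. Choose $C_1$ so large that $K>0$ and $\lambda_1(g)-C_1<0$, and let $Q=Q_{g,K}$.

On $\phi_1^\perp$ we have $Q\ge Q_g$ and $Q(u)\ge T\|u\|_2^2$. So $s'\|u\|_N^2\le(1+C_0/T)Q(u)$ there, which means that $\mu^*(Q)\ge s$. By Proposition \ref{HandleProp} and Lemma \ref{Conv}, the metrics $g_p$ on $M\,\#\,p(S^1\times S^{n-1})$ have $\lambda_1(g_p)<0$ for large $p$, and $\liminf\mu^*(Q_{g_p})\ge s$. Since $s<\cS$ was arbitrary, (ii) follows from \eqref{Mu}.

For (i), fix such a metric with $\mu^*(Q_{g_p})\ge\cS/2$, and cancel its handles. By Proposition \ref{SurgeryProp} and Lemma \ref{Conv}, we obtain metrics on $M$ with $\lambda_1<0$ and $\mu^*\ge b_n:=\frac12\min(\cS/2,s_n)$. Again \eqref{Mu} applies.
\end{proof}

\section{Larger Coupling Constants}\label{Spinors}

To prove Theorem \ref{Rigid}, we build a matrix of scalar test functions from the harmonic spinors, and then balance it by a degree argument. The balancing follows an idea of Bourguignon, Li and Yau \cite{BLY}. We use two further facts.
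\begin{itemize}
\item A nonzero harmonic spinor on a connected manifold vanishes only on a null set \cite{Ba}.
\item For matrices, with $|\cdot|$ the Hilbert--Schmidt norm, we have \cite{AY}
\begin{equation}\label{AYineq}
\big|(\Psi^*\Psi)^{1/2}-(\Phi^*\Phi)^{1/2}\big|\le\sqrt2\,|\Psi-\Phi| .
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Rigid}]
Write $q(u)=\int(|\nabla u|^2+cR_gu^2)$. Let $d=\dim\ker\cD\ge1$, and identify $\ker\cD$ with $\mathbb C^d$. Let $\mathcal P$ be the convex set of positive semidefinite Hermitian $d\times d$ matrices of trace one.

For $A\in\mathcal P$ and $x\in M$, let $\Psi(x)$ be the linear map that sends $\xi\in\mathbb C^d$ to the value at $x$ of the spinor $A\xi$. Put
\[
\rho=|\Psi|,\qquad m=|\nabla\Psi|^2,\qquad U=(\Psi^*\Psi)^{1/2}.
\]
Then $U$ is a positive semidefinite matrix of rank at most $r$, with $|U|=\rho$. In particular $\rho\le\tr U\le\sqrt r\,\rho$, and $\rho>0$ almost everywhere.

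\smallskip\noindent\emph{Step 1: two estimates.}
Applying \eqref{AYineq} in parallel frames along curves, we see that $U$ is Lipschitz and $|\nabla U|^2\le2m$. The Lichnerowicz formula \cite{Li} reads
\begin{equation}\label{Lich}
R_g\rho^2=2\Delta\rho^2-4m .
\end{equation}
Let $q(U)$ be the sum of $q$ over the real and imaginary parts of all entries of $U$. Integrating \eqref{Lich} gives
\begin{equation}\label{Neg}
q(U)\le-(4c-2)\int m .
\end{equation}

Next let $u$ be Lipschitz. For $t>0$ put $\rho_t=(\rho^2+t)^{1/2}$ and $\theta=u/\rho_t$. Multiply \eqref{Lich} by $\theta^2$, integrate by parts, and use $\rho_t\nabla\theta=\nabla u-\theta\nabla\rho_t$. This gives
\begin{align*}
\int\big(|\nabla u|^2+cR_g\rho^2\theta^2\big)
&=\int\big(|\nabla u|^2-8c\,\theta\langle\nabla\rho_t,\nabla u\rangle+8c\,\theta^2|\nabla\rho_t|^2-4c\,m\theta^2\big)\\
&\ge-\int\big((16c^2-8c)|\nabla\rho_t|^2+4c\,m\big)\theta^2 .
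\end{align*}
Since $|\nabla\rho_t|^2\le m$ and $c>1/2$, letting $t\to0$ yields
\begin{equation}\label{Floor}
q(u)\ge-4c(4c-1)\int m\,(u/\rho)^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: balancing.}
Fix $\varepsilon>0$. Put $d\mu=(m+\varepsilon\rho^2)\,dv_g$ and $\hat U=U/\rho$; both depend on $A$. By dominated convergence,
\[
\Theta(A)=\frac{\int\hat U\,d\mu}{\tr\int\hat U\,d\mu}
\]
defines a continuous map $\Theta:\mathcal P\to\mathcal P$. We have $\ker A\subset\ker\Theta(A)$. So for $A\in\partial\mathcal P$, the segment from $A$ to $\Theta(A)$ lies in $\partial\mathcal P$. Thus $\Theta|_{\partial\mathcal P}$ has degree one, and $\Theta$ is onto. (If $d=1$ this is trivial.) Choose $A$ with $\Theta(A)=\mathrm{Id}/d$. Then
\[
\int\hat U\,d\mu=\beta\,\mathrm{Id},\qquad\beta\le\sqrt r\,\mu(M)/d .
\]

The function $\tr(\hat U(x)\hat U(y))$ is symmetric and nonnegative. Using $2\theta(x)\theta(y)\le\theta(x)^2+\theta(y)^2$, we find for any real $\theta$ with $\int\theta^2d\mu=1$ that
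\begin{equation}\label{Schur}
\Big|\int\theta\,\hat U\,d\mu\Big|^2\le\beta\int\theta^2\,\tr\hat U\,d\mu\le\frac rd\,\mu(M).
\end{equation}

\smallskip\noindent\emph{Step 3: counting.}
Let $H$ be the finite-dimensional real span of the real and imaginary parts of the entries of $U$. Give it the inner product $\int uv\rho^{-2}d\mu$, and diagonalize $q$ on $H$. There are at most $k$ negative eigenvalues, and by \eqref{Floor} each is at least $-4c(4c-1)$. Let $e_j$ be the corresponding orthonormal eigenvectors. Applying \eqref{Schur} with $\theta=e_j/\rho$, we obtain
\[
q(U)\ge-4c(4c-1)\sum_j\Big|\int\frac{e_j}\rho\,\hat U\,d\mu\Big|^2\ge-4c(4c-1)\frac{rk}d\,\mu(M).
\]
There are no parallel spinors, so $\int\rho^2\le C\int m$ with $C$ independent of $A$. Hence $\mu(M)\le(1+C\varepsilon)\int m$. Comparing with \eqref{Neg} gives
\[
(4c-2)\,d\le4c(4c-1)(1+C\varepsilon)\,rk .
\]
Let $\varepsilon\to0$.
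\end{proof}

\begin{proof}[Proof of Corollary \ref{Ratio}]
Let $\phi_1>0$ be the first eigenfunction of $L_g$, and put $\hat g=\phi_1^{N-2}g$. Then $c_nR_{\hat g}=\lambda_1(g)\phi_1^{2-N}$, so that
\[
\int\big(|\nabla v|_{\hat g}^2+R_{\hat g}v^2\big)\,dv_{\hat g}=Q_g(\phi_1v)+\frac{3n-2}{n-2}\,\lambda_1(g)\int(\phi_1v)^2\,dv_g .
\]
By the index theorem, $\dim\ker\cD\ge|\hat A(M)|>6r(k-1)$ for $\hat g$. A parallel spinor would force $R_{\hat g}=0$ and hence $\dim\ker\cD\le r$, so there is none. By Theorem \ref{Rigid} with $c=1$, the form on the left has at least $k$ negative eigenvalues. Therefore $\lambda_k(g)+\frac{3n-2}{n-2}\lambda_1(g)<0$.
\end{proof}

\section{Example: Connected Sums of K3 Surfaces}\label{Example}

Let $M$ be the connected sum of $m\ge13$ copies of the K3 surface, all with the same orientation. It is spin, with $|\hat A(M)|=2m$ and $r=4$.

By Theorem \ref{Rigid}, for every metric on $M$ the operator $-\Delta_g+R_g$ has at least $m/12$ negative eigenvalues. By Theorem \ref{Yamabe}, however, $M$ has a metric for which $L_g=-\Delta_g+\frac16R_g$ has exactly one nonpositive eigenvalue. This metric can be chosen with $\mu_2(M,[g])\ge b_4$, a bound independent of $m$. The topology is still visible in the size of the single negative eigenvalue: by Corollary \ref{Ratio}, every such metric satisfies $\lambda_1(g)<-\frac15\lambda_2(g)$.

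\end{document}
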